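\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\def\PP{\mathscr{P}}
\def\C{\mathscr{C}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\ee{\mathbf{e}}
\def\Sym{\mathrm{Sym}}
\def\PSL{\mathrm{PSL}}
\def\tA{\widetilde{A}}
\def\om{\omega}

\begin{document}

\title[Existence of block-transitive $2$-designs]{Existence of block-transitive $2$-designs for permutation groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

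\begin{abstract}
We determine when a transitive permutation group of bounded rank acts block-transitively on a $2$-design with a given large block size. Two conditions are necessary: a divisibility condition involving the subdegrees, and the solubility in integers of certain quadratic equations attached to each invariant point-partition with few classes. We prove that they are sufficient. For primitive groups, divisibility alone decides the matter. As consequences, we identify the primitive groups of bounded rank and large degree that are block-transitive on some $2$-design, and we obtain a converse to a necessary condition of Amarra, Devillers and Praeger for chain-imprimitive designs. The proof uses a local limit theorem, and does not depend on the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

A $2$-$(v,k,\lambda)$ \emph{design} consists of a set $\PP$ of $v$ points and a set of $k$-subsets of $\PP$, the \emph{blocks}, such that any two points lie in exactly $\lambda\geq1$ blocks. If the blocks form a single orbit $B^G$ of a group $G\leq\Sym(\PP)$, then the design is \emph{$G$-block-transitive}, and we call $B$ a \emph{base block} for $G$. By a theorem of Block \cite{Block}, $G$ is then transitive on $\PP$. The \emph{rank} of $G$ is its number of orbits on $\PP\times\PP$. The basic existence problem for these designs is the following.

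\begin{center}
\emph{Given a transitive group $G$ and an integer $k$, does $G$ have a base block of size $k$?}
\end{center}

For a group of rank $2$ every subset with at least two points is a base block. For a regular group the problem is that of the existence of difference sets, where no general answer is in sight. Most of the groups that have been used in constructions lie near the first extreme. They include the stabiliser of a partition \cite{CP}, of a grid \cite{grids}, of a chain of partitions \cite{ADP}, and of a poset of partitions \cite{posets}. For each of these there is a test for a given subset to be a base block, and there are families of subsets that pass it. Amarra, Devillers and Praeger, who found such a family for chains of every length, remark in \cite{ADP} that they cannot tell how unusual their construction is.

In this paper we solve the existence problem for all transitive groups, provided that $k$ is large in terms of the rank. It turns out that base blocks are not unusual. Whenever the natural arithmetic conditions allow one, at least a proportion $k^{-O(1)}$ of all $k$-subsets are base blocks.

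\subsection{Statements of the main results}

Let $G\leq\Sym(\PP)$ be transitive, with orbits $O_1,\dots,O_\ell$ on unordered pairs of distinct points. Each graph $(\PP,O_i)$ is regular, of valency $n_i$ say. We put
\[
\nu(G):=\gcd(n_1,\dots,n_\ell),
\]
which is a divisor of $v-1$. The next definition adapts the arrays of \cite{ADP} to an arbitrary group.

\begin{definition}\label{def:array}
Let $\C$ be a $G$-invariant partition of $\PP$ with classes of size $c$. A \emph{balanced $k$-array} on $\C$ is a family $(x_C)_{C\in\C}$ of non-negative integers with sum $k$ such that
\begin{equation}\label{eq:balanced}
\sum_{\{C,C'\}\in\Omega}x_Cx_{C'}=|\Omega|\,c^2\,\frac{k(k-1)}{v(v-1)}
\end{equation}
for each $G$-orbit $\Omega$ on unordered pairs of distinct classes.
\end{definition}

For $2\leq k\leq v-2$ the complement of a base block is a base block, so we may assume that $k\leq v/2$.

\begin{theorem}\label{thm:main}
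For each $r$ there is a constant $K=K(r)$ with the following property. Let $G$ be a transitive group of degree $v$ and rank at most $r$, and let $K\leq k\leq v/2$. Then there is a $G$-block-transitive $2$-$(v,k,\lambda)$ design, for some $\lambda$, if and only if
\begin{enumerate}[\rm(a)]
\item $v-1$ divides $\binom k2\,\nu(G)$, and
\item each $G$-invariant partition with at most $K$ classes has a balanced $k$-array.
\end{enumerate}
When these conditions hold, $G$ has at least $k^{-K}\binom vk$ base blocks of size $k$.
\end{theorem}

No upper bound on $v$ in terms of $k$ is required. Condition (b) concerns at most $2^r$ systems of equations, each in at most $K$ unknowns. It holds automatically for the partition $\{\PP\}$, which gives the following.

\begin{corollary}\label{cor:prim}
In Theorem $\ref{thm:main}$, suppose that $G$ is primitive or, more generally, that each $G$-invariant partition other than $\{\PP\}$ has more than $K$ classes. Then there is a $G$-block-transitive $2$-$(v,k,\lambda)$ design if and only if $v-1$ divides $\binom k2\nu(G)$.
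\end{corollary}

This applies, for example, to the primitive groups of rank $3$, to groups of Lie type of bounded Lie rank in their parabolic actions, to $S_n$ acting on subsets of bounded size, and to product actions with boundedly many $2$-transitive factors. It also tells us which primitive groups of bounded rank occur at all.

\begin{theorem}\label{thm:which}
Let $G$ be a primitive group of rank at most $r$ whose degree $v$ is sufficiently large in terms of $r$. Then $G$ is block-transitive on some $2$-$(v,k,\lambda)$ design with $3\leq k\leq v-3$ if and only if $\nu(G)\geq3$ or $v-1$ is not a prime power.
\end{theorem}

A transitive group is \emph{$s$-chain-imprimitive} if it preserves a chain of $s+1$ distinct partitions, running from the partition into singletons to $\{\PP\}$. The full stabiliser of such a chain is $S_{e_1}\wr\dots\wr S_{e_s}$, where $e_1$ is the class size of the finest nontrivial partition and $e_s$ is the number of classes of the coarsest one. The chain is \emph{uniform} if all the $e_i$ are equal. The divisibility condition in the next result was shown to be necessary in \cite[Theorem 1.3]{ADP}.

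\begin{corollary}\label{cor:chain}
Let $s\geq2$ and $K=K(s+1)$. Let $e_1,\dots,e_s\geq2$ with $e_s>K$, let $v=e_1\cdots e_s$, and let $K\leq k\leq v/2$. Then $S_{e_1}\wr\dots\wr S_{e_s}$ is block-transitive on a $2$-$(v,k,\lambda)$ design if and only if $v-1$ divides $\binom k2\gcd(e_1-1,\dots,e_s-1)$. In particular, for each sufficiently large $e$ there is such a design for the uniform chain with $e_1=\dots=e_s=e$.
\end{corollary}

Thus Questions 1 and 3 of \cite{ADP} have positive answers. Example \ref{ex:flags} shows that chains of any length also occur with a simple block-transitive group.

\begin{remark}
Neither condition (b) nor the bound on the rank can be omitted from Theorem \ref{thm:main}; see Examples \ref{ex:b} and \ref{ex:rank}. Our proof does not give an explicit value of $K(r)$, and it does not produce designs with a prescribed $\lambda$. If $\ell\geq2$ then $G$ is not transitive on $k$-subsets \cite{LW}, so the designs obtained are not complete.
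\end{remark}

\begin{question}
Is there an $\varepsilon>0$ such that divisibility suffices for all large primitive groups of rank at most $v^\varepsilon$, when $v^{1-\varepsilon}\leq k\leq v/2$?
\end{question}

\begin{question}
Does Theorem \ref{thm:main} have an analogue for $3$-designs, for arbitrary groups with a bounded number of orbits on triples?
\end{question}

\subsection{Commentary on earlier work and on the method}

Wilson \cite{Wilson} used cyclotomy to find base blocks of fixed size for one-dimensional affine groups over large fields. Delandtsheer and Doyen \cite{DD} proved that a block-transitive group is primitive when $v$ is large in terms of $k$. Praeger \cite{Praeger} considered block-transitive designs for the maximal subgroups of the symmetric groups, and Cameron and Praeger \cite{CP} studied the imprimitive case in detail. The papers \cite{grids,ADP,posets} extend their criteria and constructions to grids, chains and posets. For \emph{flag}-transitive chain-imprimitive designs, where the shape of a block is far more restricted, necessary and sufficient conditions on the parameters are given in \cite{flag}. We know of no earlier existence criterion covering all transitive groups of a given rank $r\geq3$.

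We show that a random $k$-subset is a base block with positive probability. Kuperberg, Lovett and Peled \cite{KLP} proved the existence of designs by means of a local limit theorem. They choose the blocks at random, and their equations are linear. Here the points of one block are chosen at random, and the equations are quadratic. The closest analytic work is that of Kwan, Sah, Sauermann and Sawhney \cite{KSSS} on the number of edges in a random induced subgraph of a Ramsey graph. From it we borrow the idea of combining decoupling with many bounded tuples of vertices whose neighbourhoods form a triangular pattern.

We have to control several edge counts at once, in graphs whose densities may be very different. The group gives enough pseudorandomness to treat the denser graphs (Section \ref{sec:colours}). The sparser graphs are separated from them by a correlation inequality, Lemma \ref{lem:psi}(ii), which we prove by Ginibre's method of duplicate variables \cite{Ginibre}; see \cite{RS} for related inequalities. Sections \ref{sec:frames} and \ref{sec:fourier} contain the probabilistic and Fourier estimates. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:ex} gives examples.

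\section{Arrays and colours}\label{sec:colours}

\subsection{The necessary conditions}

By \cite[Proposition 1.3]{CP}, or by double counting, a $k$-subset $B$ with $k\geq 2$ is a base block for $G$ if and only if, for each $i$, the number of pairs of $O_i$ contained in $B$ is
\begin{equation}\label{eq:ti}
t_i:=|O_i|\,\frac{k(k-1)}{v(v-1)}=\binom k2\frac{n_i}{v-1}.
\end{equation}
Condition (a) of Theorem \ref{thm:main} says precisely that all the $t_i$ are integers.

\begin{lemma}\label{lem:nec}
If $B$ is a base block of size $k$, then condition {\rm(a)} holds, and $x_C=|B\cap C|$ defines a balanced $k$-array on every $G$-invariant partition. Any balanced $k$-array on a partition with $d$ classes of size $c$ satisfies
\begin{equation}\label{eq:inner}
\sum_C x_C(x_C-1)=\frac{k(k-1)(c-1)}{v-1},\qquad
\sum_C\Big(x_C-\frac kd\Big)^2=\Big(1-\frac1d\Big)\frac{k(v-k)}{v-1}\leq k.
\end{equation}
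\end{lemma}

\begin{proof}
The point-pairs joining the two classes of some member of $\Omega$ form a union of orbits $O_i$, of total size $|\Omega|c^2$. So \eqref{eq:balanced} follows from \eqref{eq:ti}. Summing \eqref{eq:balanced} over all $\Omega$ and subtracting from $\binom k2$ gives the first equation in \eqref{eq:inner}. The second is a rearrangement of the first.
\end{proof}

\subsection{Groups without small quotients}

We shall prove Theorem \ref{thm:main} by considering a sequence of counterexamples and passing to normal subgroups of bounded index. This leads to the setting below. All asymptotic notation refers to the sequence, whose index is suppressed, and we discard finitely many terms whenever convenient. Implied constants may depend on the sequence. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$.

\begin{hypothesis}\label{hyp}
We are given a sequence of groups $N\leq\Sym(\PP)$, with $v=|\PP|$, and of integers $k$, $x_C$ and $\tau_\om$, as follows.
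\begin{enumerate}[(H1)]
\item $N$ has a fixed number $d$ of orbits on $\PP$, called \emph{classes}, each of size $c=v/d$. It has a bounded number of orbits on $\PP\times\PP$.
\item The least number of parts in an $N$-invariant partition of a class into two or more parts tends to infinity.
\item $k\to\infty$ and $k\leq v/2$. The integers $x_C$, one for each class $C$, have sum $k$ and satisfy $x_C=(1+o(1))k/d$.
\end{enumerate}
The $N$-orbits on unordered pairs of distinct points are called \emph{colours}. Each colour $\om$ \emph{lies over} a pair of classes $\{C,C'\}$, where $C=C'$ is allowed. Let $B$ be chosen uniformly among the sets with $|B\cap C|=x_C$ for all $C$. Let $X_\om$ be the number of pairs of colour $\om$ in $B$, and let $\mu_\om=\E X_\om$.
\begin{enumerate}[(H1)]\setcounter{enumi}{3}
\item For each colour $\om$ we have $\mu_\om\gg1$, and $\tau_\om$ is a non-negative integer with $\tau_\om-\mu_\om=O(\sqrt{\mu_\om})$. For each pair of classes, the colours lying over it satisfy $\sum\tau_\om=\sum\mu_\om$.
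\end{enumerate}
\end{hypothesis}

\begin{proposition}\label{prop:main}
Under Hypothesis $\ref{hyp}$, there is a subsequence along which
\[
\Prob(X_\om=\tau_\om\text{ for every colour }\om)\geq k^{-O(1)}.
\]
\end{proposition}

We assume Hypothesis \ref{hyp} from now until the end of Section \ref{sec:fourier}. Fix an ordering $(C,C')$ of each pair of classes. If $\om$ lies over $\{C,C'\}$, then every point of either class has the same number $n_\om$ of $\om$-neighbours in the other. Put
\[
p_\om:=n_\om/c,\qquad D_\om:=kp_\om,\qquad \sigma_\om:=k\sqrt{p_\om},
\]
so that $\mu_\om\asymp\sigma_\om^2=kD_\om$.

Pass to a subsequence in which the classes and colours can be labelled consistently, and in which $p_\om$, $\sigma_\om$ and $\log D_\om/\log k$ have finite or infinite limits. We may also assume, for each $\om$, that $\sigma_\om^2\leq k^{1/3}$ holds either always or never. Over each pair of classes choose one \emph{base colour} with $\lim p_\om>0$. Any other colour is called
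\begin{itemize}
\item \emph{thick} if $\lim(\log D_\om/\log k)>0$;
\item \emph{thin} if it is not thick and $\sigma_\om\to\infty$;
\item \emph{rare} if $\sigma_\om$ is bounded.
\end{itemize}
Thus $D_\om\leq k^{o(1)}$ for thin colours. Let $I$ be the set of thick and thin colours. The sum of the $X_\om$ over a pair of classes does not depend on $B$. So by (H4) it suffices to obtain $X_\om=\tau_\om$ for the rare colours and for those in $I$.

\subsection{Pseudorandomness of the colours}

Let $A_\om$ be the adjacency matrix of the colour $\om$. If $\om$ lies over $\{C,C'\}$, let $\tA_\om$ be the $C\times C'$ matrix with entries $A_\om(y,z)-p_\om$. Its row and column sums are zero, and the sum of the squares of its entries is at most $c^2p_\om$. We write $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{lem:spec}
For every colour $\om$ we have $\|\tA_\om\|=o(c\sqrt{p_\om})$.
\end{lemma}

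\begin{proof}
Suppose that $\tA_\om\neq0$. Let $E$ be the orthogonal projection onto the top eigenspace of $\tA_\om\tA_\om^{\mathsf T}$, and let $w$ be its rank. Taking traces gives $w\|\tA_\om\|^2\leq c^2p_\om$, so we must show that $w\to\infty$.

The matrix $E$ is $N$-invariant, so it has a bounded number $R$ of distinct entries. Each row is determined by its entries in $w$ columns that span the column space. Hence there are at most $R^w$ distinct rows. The rows are not all equal, since $E$ is non-zero with zero column sums. So equality of rows defines an $N$-invariant partition of $C$ with at least two and at most $R^w$ parts. By (H2), $w\to\infty$.
\end{proof}

Let $\om$ be a thick colour over $\{C,C'\}$, and let $\mathbf y=(y_1,y_1',\dots,y_j,y_j')\in C^{2j}$. For $1\leq a\leq j$, a pair $(z,z')\in C'\times C'$ has \emph{type $a$} for $\mathbf y$ if $\{y_a,z\}$ has colour $\om$, and the other $4a-1$ pairs joining one of $y_1,y_1',\dots,y_a,y_a'$ to one of $z,z'$ have the base colour. A pair has at most one type. Let $\pi_a(\mathbf y)$ be the proportion of pairs that have type $a$, and note that $\pi_a(\mathbf y)\leq p_\om$.

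\begin{lemma}\label{lem:types}
For each fixed $j$ there is a constant $\delta>0$ such that at least a proportion $\delta$ of the tuples $\mathbf y\in C^{2j}$ satisfy $\pi_a(\mathbf y)\geq\delta p_\om$ for all $a$.
\end{lemma}

\begin{proof}
Denote the base colour over $\{C,C'\}$ by $0$. Consider $3j$ independent, uniformly distributed variables: for each $a$, a pair $U_a=(y_a,z_a)\in C\times C'$ of colour $\om$, a point $y_a'\in C$, and a point $z_a'\in C'$. The mean of $\prod_a(\pi_a(\mathbf y)/p_\om)$ over $\mathbf y$ equals
\[
\E\prod_{b<a}A_0(y_b,z_a)\prod_{b\leq a}A_0(y_b',z_a)A_0(y_b,z_a')A_0(y_b',z_a').
\]
Each of the $2j^2+j$ factors involves two of our variables, and no two factors involve the same two.

Replace the factors by $p_0$ one at a time. At each step, fix all variables except the two involved. Since each $y_a$ and each $z_a$ is uniform in its class, the error then has the form $c^{-2}\sum_{y,z}\tA_0(y,z)f(y)f'(z)$ with $0\leq f,f'\leq1$. Its absolute value is at most $\|\tA_0\|/c=o(1)$. Hence the mean is $p_0^{2j^2+j}+o(1)$, which is at least $2\delta$ for some constant $\delta>0$. Each ratio $\pi_a/p_\om$ lies in $[0,1]$. So their product, and therefore each ratio, is at least $\delta$ for at least a proportion $\delta$ of the tuples.
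\end{proof}

\section{Random frames}\label{sec:frames}

We choose $B$ in two stages. Put $m=\lfloor k/(8d)\rfloor$. Independently in each class $C$, choose a uniformly random sequence of $x_C+2m$ distinct points. This is possible, as $x_C+2m\leq(\frac58+o(1))c$. The first $4m$ points form $2m$ ordered pairs, called \emph{switches}. The first $m$ switches are \emph{rows}, and the other $m$ are \emph{columns}. The remaining points of the sequence are \emph{fixed}. We call the resulting structure a \emph{frame}, and write $Z$ for its set of points.

Next choose independent uniform $\eta_a\in\{0,1\}$, one for each switch $a=(y_a,y_a')$. Let $B$ consist of the fixed points, the points $y_a$ with $\eta_a=1$, and the points $y_a'$ with $\eta_a=0$. Then $B$ has the distribution in Hypothesis \ref{hyp}. For a given frame, $X_\om$ is a quadratic polynomial in $\eta$. For $a\ne b$ the coefficient of $\eta_a\eta_b$ is
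\[
Q^\om_{ab}=A_\om(y_a,y_b)-A_\om(y_a',y_b)-A_\om(y_a,y_b')+A_\om(y_a',y_b'),
\]
and we set $Q^\om_{aa}=0$. In terms of the signs $\epsilon_a=2\eta_a-1$, we may write
\begin{equation}\label{eq:poly}
X_\om=\E_\eta X_\om+\sum_a l^\om_a\epsilon_a+\frac14\sum_{a<b}Q^\om_{ab}\epsilon_a\epsilon_b .
\end{equation}
A row $a$ and a column $b$ form a \emph{link} if one of the four point-pairs joining them has a thin colour. For thin $\om$, they form an \emph{$\om$-link} if $\{y_a,y_b\}$ has colour $\om$ and none of the other three pairs has a thin colour.

\begin{lemma}\label{lem:frame}
There is a set of \emph{good} frames, of probability bounded away from zero, for which the following hold uniformly.
\begin{enumerate}[\rm(F1)]
\item If $\om$ is rare, then $X_\om=\tau_\om$ for all $\eta$.
\item If $\om\in I$, then $\E_\eta(X_\om-\tau_\om)^2\ll\sigma_\om^2$.
\item If $\om\in I$, then $\max_a|l_a^\om|=o(\sigma_\om)$ and $\|Q^\om\|=o(\sigma_\om)$.
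\item For each fixed $j$ there is a constant $\delta_j>0$ such that the following holds once $k$ is large in terms of $j$. For each thick $\om$ there are at least $\delta_jk$ disjoint $j$-tuples of rows, each having at least $\delta_jD_\om$ columns of each of the types $1,\dots,j$.
\item If $\om$ is thin, then the number of $\om$-links is $\gg\sigma_\om^2$. The graph formed by all links between switches lying on $\om$-links has maximum degree at most an integer $\Delta_\om$, where $\Delta_\om=1$ if $\sigma_\om^2\leq k^{1/3}$, and $\Delta_\om=k^{o(1)}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that (F1) has probability $\gg1$, that (F2) fails with arbitrarily small probability when its implied constant is large, and that the other properties have probability $1-o(1)$. It is enough to do this for each fixed $j$ in (F4), since we may then impose (F4) for all $j$ up to a bound tending slowly to infinity.

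We use the following \emph{forest bound}. Take a forest of bounded size whose vertices are positions in the frame, and assign colours to its edges. The probability that the corresponding point-pairs have these colours is at most $1+o(1)$ times the product of the corresponding numbers $p_\om$. This follows by revealing the points outwards from the roots.

\smallskip
(F1). Let $T$ be the sum of $\tau_\om$ over the rare colours, so $T=O(1)$. Each rare colour has $1\leq n_\om\asymp c/k^2$. There are $\gg k^{2T}$ ways to designate $T$ disjoint pairs of fixed positions, with $\tau_\om$ of them assigned to $\om$ and lying in the appropriate classes. For each designation, consider the event that these pairs have their assigned colours and that $Z$ contains no other pair of rare colour. These events are disjoint, and each implies (F1).

Reveal the designated pairs first, one at a time. At each step the earlier points and their neighbours in rare colours number $o(c)$. So they meet only a proportion $o(1)$ of the pairs of the required colour, and the step succeeds with probability $\gg k^{-2}$. Each of the remaining $O(k)$ points must avoid $O(c/k)$ of at least $c/4$ available points. Hence each event has probability $\gg k^{-2T}(1-O(1/k))^{O(k)}\gg k^{-2T}$, as required.

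\smallskip
(F2). By (H4) and Markov's inequality, it suffices to show that the unconditional variance of $X_\om$ is $O(\sigma_\om^2)$. Let $\om$ lie over $\{C,C'\}$. Let $\rho_i$ and $\rho_i'$ be the probabilities that $B$ contains $i$ given points of $C$ and of $C'$, respectively. If $C\neq C'$, then $X_\om-\mu_\om$ is the sum of the entries of $\tA_\om$ indexed by points of $B$. As the row and column sums vanish, the variance is
\[
(\rho_1-\rho_2)(\rho_1'-\rho_2')\sum_{y,z}\tA_\om(y,z)^2\ll\sigma_\om^2.
\]
If $C=C'$, give each pair $\{y,z\}$ in $C$ the weight $w_{yz}=A_\om(y,z)-n_\om/(c-1)$. Then $X_\om-\mu_\om$ is the total weight inside $B$, and the weights at each point sum to zero. So the variance is $(\rho_2-2\rho_3+\rho_4)\sum w_{yz}^2\ll\sigma_\om^2$.

\smallskip
(F3). Given the point at one position, its number of $\om$-neighbours at a given set of positions in one class is hypergeometric. By the Chernoff bound, this number is within $O(\sqrt{D_\om\log k}+\log k)$ of its mean with probability $1-O(k^{-2})$. Now $2l_a^\om=w(y_a)-w(y_a')$, where $w(y)$ counts the fixed $\om$-neighbours of $y$ with weight $1$ and its $\om$-neighbours in other switches with weight $\frac12$. The two terms have the same mean. So, with probability $1-o(1)$, we have $|l_a^\om|\ll\sqrt{D_\om\log k}+\log k$ for all $a$, and
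\begin{equation}\label{eq:deg}
\text{each point of $Z$ has at most $k^{o(1)}$ neighbours in $Z$ in thin colours.}
\end{equation}
When $\sigma_\om^2>k^{1/3}$, this gives the bound on $l_a^\om$. If $\om$ is also thin, it gives $\|Q^\om\|\leq k^{o(1)}=o(\sigma_\om)$.

When $\sigma_\om^2\leq k^{1/3}$, the expected number of $\om$-paths of length two in $Z$ is $O(k^3p_\om^2)=O(\sigma_\om^4/k)=o(1)$. If there are none, then $|l_a^\om|$ and $\|Q^\om\|$ are $O(1)=o(\sigma_\om)$.

It remains to bound $\|Q^\om\|$ for thick $\om$. Write $\tA[Y]$ for the submatrix of $\tA_\om$ indexed by the points of a set $Y$. Then $\|Q^\om\|\leq2\|\tA[Z]\|+2$. Let $Y$ contain each point independently with probability $\rho=\min\{1,2k/v\}$. We can couple $Y$ and $Z$ so that $Z\subseteq Y$ with probability $1-o(1)$. Expand the trace of $(\tA[Y]\tA[Y]^{\mathsf T})^2$ as a sum over quadruples of points. The entries of $\tA_\om$ have absolute value at most $1$, and their absolute values sum to at most $2n_\om$ in each row and column. So the quadruples with exactly $i\leq3$ distinct points contribute $O(\rho c(\rho n_\om)^{i-1})=O(kD_\om^2)$ to the expectation, even when taken with absolute values. By Lemma \ref{lem:spec},
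\[
\E\|\tA[Y]\|^4\leq\rho^4\|\tA_\om\|^2c^2p_\om+O(kD_\om^2)=o(\sigma_\om^4).
\]
Markov's inequality completes the proof of (F3).

\smallskip
(F4). Let $\om$ lie over $\{C,C'\}$, and form $\lfloor m/j\rfloor$ disjoint $j$-tuples from the rows in $C$. Call a tuple \emph{rich} if it satisfies the conclusion of Lemma \ref{lem:types}. Any two tuples are within total variation distance $O(1/c)$ of independent uniform elements of $C^{2j}$. By Chebyshev's inequality, at least $\delta m/(2j)$ tuples are rich, with probability $1-o(1)$.

Condition on the points of one rich tuple. It has at least $\delta n_\om c$ pairs of type $a$. Only $O(c)$ of these use a point of the tuple, and $n_\om\to\infty$. So the expected number of columns of type $a$ is at least $(\delta-o(1))mp_\om$, which tends to infinity. The probability that two given columns both have type $a$ is at most $1+O(1/c)$ times the product of the separate probabilities. By Chebyshev's inequality, there are at least $\delta mp_\om/2$ columns of each type, with probability $1-o(1)$. Hence, with probability $1-o(1)$, this fails for only $o(k)$ rich tuples.

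\smallskip
(F5). Let $\om$ lie over $\{C,C'\}$. The number of pairs consisting of a row $a$ in $C$ and a column $b$ in $C'$, with $\{y_a,y_b\}$ of colour $\om$, has mean $(1+o(1))m^2p_\om\to\infty$. By the forest bound and Chebyshev's inequality, it is at least $m^2p_\om/2$ with probability $1-o(1)$. By the forest bound again, the expected number of these pairs that are not $\om$-links is $o(m^2p_\om)$. This gives the first assertion.

If $\sigma_\om^2>k^{1/3}$, the second assertion follows from \eqref{eq:deg}. Otherwise, the expected number of pairs of $\om$-links that share a switch, or are joined by a further link, is
\[
O\big(k^3p_\om^2+k^4p_\om^2k^{-1+o(1)}\big)=o(1).
\]
If there are no such pairs, then the graph in (F5) is a matching.
\end{proof}

\section{The local limit theorem}\label{sec:fourier}

If $I$ is empty, then Proposition \ref{prop:main} follows from (F1). So assume that $I\neq\varnothing$, and fix a good frame in each term of the sequence. Write $\ee(x)=\exp(2\pi ix)$, and let $\langle x\rangle$ be the distance from $x$ to the nearest integer. For $\theta\in\mathbb R^I$ put
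\[
\varphi(\theta):=\E_\eta\,\ee\Big(\sum_{\om\in I}\theta_\om(X_\om-\tau_\om)\Big).
\]
With $\mathbb T=[-\frac12,\frac12]^I$, Fourier inversion gives
\begin{equation}\label{eq:inv}
\Prob_\eta(X_\om=\tau_\om\text{ for all }\om\in I)=\int_{\mathbb T}\varphi(\theta)\,d\theta .
\end{equation}

\subsection{A one-dimensional estimate}

By a \emph{discrete Gaussian} we mean a random integer that takes the value $n$ with probability proportional to $\exp(-2n^2)$. Its variance is less than $\frac12$. Since $|\sin nx|\leq|n\sin x|$, its characteristic function $\vartheta(x)$, the mean of $\ee(nx)$, satisfies
\begin{equation}\label{eq:theta}
\cos^2\pi x\leq\vartheta(x)\leq1.
\end{equation}
Also, if $T$ is the difference of two independent Poisson variables of mean $g/16$, then
\begin{equation}\label{eq:skellam}
\E\,\ee(Tx)=\exp\big(-\tfrac g4\sin^2\pi x\big).
\end{equation}
For positive integers $g$ and $D$, let $S$ be a sum of $D$ independent discrete Gaussians, and define
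\[
h_{g,D}(\beta):=\sup_{\xi\in\mathbb R}\ \E\exp\big(-\tfrac g4\sin^2\pi(\beta S+\xi)\big).
\]

\begin{lemma}\label{lem:h}
\begin{enumerate}[\rm(i)]
\item There is an absolute constant $\kappa>0$ with $h_{g,D}(\beta)\leq\exp(-\kappa\min\{1,gD\langle\beta\rangle^2\})$.
\item If $g\geq D$ and $J\geq3$, then $\int_0^1h_{g,D}(\beta)^J\,d\beta\ll_J D^{-J/2}+(gD)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:skellam}, the expectation defining $h_{g,D}$ is $\E\big(\ee(T\xi)\vartheta(T\beta)^D\big)$. By \eqref{eq:theta}, the supremum is attained at $\xi=0$. Hence $h_{g,D}(\beta)=\E\cos(2\pi\beta ST)$, and this is non-increasing in both $g$ and $D$.

(i) We may assume that $|\beta|\leq\frac12$. We have $\E(ST)^2\asymp gD$ and $\E(ST)^4\ll(gD)^2$. By Taylor's theorem there is an absolute constant $\varepsilon_0>0$ such that $1-h_{g,D}(\beta)\gg gD\beta^2$ whenever $gD\beta^2\leq\varepsilon_0$. If $\beta^2\leq\varepsilon_0<gD\beta^2$, decrease $g$ and $D$ one step at a time until $\varepsilon_0/2<gD\beta^2\leq\varepsilon_0$. This gives $1-h_{g,D}(\beta)\gg1$. If $\beta^2>\varepsilon_0$, decrease both to $1$, and use $1-h_{1,1}(\beta)\geq2\,\Prob(ST=1)\sin^2\pi\beta\gg1$.

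(ii) Put $M=\lceil\sqrt D\rceil$. The distribution of $S$ is symmetric and log-concave, and its largest atom is $O(1/M)$. So if $\mathbb Z$ is cut into intervals of $M$ consecutive integers, then the largest atoms of these intervals have sum $O(1/M)$. Since $\sin^2\pi x\geq4\langle x\rangle^2$, it follows that
\[
h_{g,D}(\beta)\ll\frac1M\sup_W\sum_{n\in W}\exp(-g\langle n\beta\rangle^2),
\]
where $W$ ranges over such intervals.

By Dirichlet's theorem, $\beta=a/q+z$ with $\gcd(a,q)=1$, $1\leq q\leq2M$ and $|z|\leq1/(2Mq)$. Split $W$ into residue classes modulo $q$. The points $n\beta$ from one residue class form a progression of at most $3M/q$ terms, with difference $q|z|$, inside an arc of $\mathbb R/\mathbb Z$ of length $1/(2q)$. The $q$ arcs may be taken to be translates of one another by the multiples of $1/q$. Put $f(x)=\exp(-g\langle x\rangle^2/2)$. The maxima of $f$ on the arcs have sum $O(1+q/\sqrt g)=O(1)$, because $g\geq D$. The sum of $f$ over one progression is $O(\min\{M/q,\,1+1/(q|z|\sqrt g)\})$. The summand above is $f(n\beta)^2$, and therefore
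\[
h_{g,D}(\beta)\ll\frac1M+\frac1{q(1+M\sqrt g\,|z|)}.
\]
So the integral is $\ll_J M^{-J}+(M\sqrt g)^{-1}\sum_{q\geq1}q^{1-J}$, and the series converges.
\end{proof}

\subsection{Decoupling and positive correlation}

For a vector $\gamma=(\gamma_b)$ indexed by the columns, and for each row $a$, put
\[
L^\theta_a(\gamma):=\sum_b\sum_{\om\in I}\theta_\om Q^\om_{ab}\gamma_b,\qquad
F_\theta(\gamma):=\exp\Big(-\frac12\sum_{\text{rows }a}\sin^2\pi L_a^\theta(\gamma)\Big).
\]
From now on the $\gamma_b$ are independent discrete Gaussians, and $\psi(\theta):=\E F_\theta(\gamma)$. The function $\psi$ is continuous and $\mathbb Z^I$-periodic, with values in $(0,1]$.

\begin{lemma}\label{lem:psi}
For all $\theta,\theta'\in\mathbb R^I$,
\[
{\rm(i)}\quad|\varphi(\theta)|^2\leq\psi(\theta),\qquad\qquad
{\rm(ii)}\quad\psi(\theta)\psi(\theta')\leq\E\big(F_{\theta-\theta'}(\gamma)^{1/2}\big).
\]
\end{lemma}

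\begin{proof}
(i) Apply the Cauchy--Schwarz inequality to the expectation over the row variables. This duplicates the column variables, as $\eta$ and $\eta'$ say, and the terms involving only rows cancel. Averaging over the row variables then gives
\[
|\varphi(\theta)|^2\leq\E\prod_a|\cos\pi L_a^\theta(\eta-\eta')|\leq\E F_\theta(\eta-\eta').
\]
By \eqref{eq:skellam}, $F_\theta(\gamma)=\E_T\,\ee(\sum_aT_aL_a^\theta(\gamma))$ for suitable independent random integers $T_a$. Write the argument of $\ee$ as $\sum_bw_b\gamma_b$. Then, by \eqref{eq:theta},
\[
\E F_\theta(\eta-\eta')=\E_T\prod_b\cos^2\pi w_b\leq\E_T\prod_b\vartheta(w_b)=\psi(\theta).
\]

(ii) Let $\gamma'$ be an independent copy of $\gamma$, and put $u=\gamma+\gamma'$ and $w=\gamma-\gamma'$. The pair $(u,w)$ has probability proportional to $\exp(-|u|^2-|w|^2)$ on the set where $u\equiv w\pmod2$. So $u$ and $w$ are independent and identically distributed, given their common residue modulo $2$. It follows that $\E f(u)f(w)\geq0$ for every bounded real function $f$.

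By the addition formula for the cosine, $F_\theta(\gamma')-F_\theta(\gamma)$ is a positive constant multiple of
\[
\exp\Big(\frac14\sum_a\cos\pi L^\theta_a(u)\cos\pi L^\theta_a(w)\Big)\,
\sinh\Big(\frac14\sum_a\sin\pi L^\theta_a(u)\sin\pi L^\theta_a(w)\Big).
\]
Expanding in power series expresses this as an absolutely and uniformly convergent sum of terms $f(u)f(w)$ with non-negative coefficients. The same is then true of its product with $F_{\theta'}(\gamma')-F_{\theta'}(\gamma)$. So this product has non-negative expectation, which means that
\[
\psi(\theta)\psi(\theta')\leq\E\big(F_\theta(\gamma)F_{\theta'}(\gamma)\big).
\]
Finally $F_\theta F_{\theta'}\leq F_{\theta-\theta'}^{1/2}$, since $\sin^2(x-y)\leq2\sin^2x+2\sin^2y$.
\end{proof}

\begin{lemma}\label{lem:decay}
\begin{enumerate}[\rm(i)]
\item Let $\om$ be thick and let $j$ be fixed. Put $g=\lceil\delta_jk\rceil$ and $D=\lceil\delta_jD_\om\rceil$. If $k$ is large, then $\psi(\theta)\leq h_{g,D}(\theta_\om)^j$ for all $\theta$.
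\item There is a constant $\kappa'>0$ such that, if $\om$ is thin and $\theta$ vanishes on all thick colours, then
\[
\E\big(F_\theta(\gamma)^{1/2}\big)\leq f_\om(\theta_\om),\qquad\text{where}\quad f_\om(x):=\exp(-\kappa'\sigma_\om^2\langle x\rangle^2)+\exp(-k^{1/4}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply H\"older's inequality to $g$ of the tuples in (F4). For one of them, with its rows numbered $1,\dots,j$, we obtain
\[
\psi(\theta)\leq\E\prod_{a=1}^j\exp\big(-\tfrac g4\sin^2\pi L_a^\theta(\gamma)\big).
\]
If the column $b$ has type $a$, then $\gamma_b$ has coefficient $\theta_\om$ in $L_a^\theta$ and coefficient $0$ in $L_1^\theta,\dots,L_{a-1}^\theta$. Average over $D$ columns of type $j$, then over $D$ columns of type $j-1$, and so on. Each step replaces the last remaining factor by at most $h_{g,D}(\theta_\om)$.

(ii) The coefficient of $\gamma_b$ in $L_a^\theta$ is $0$ unless $a,b$ form a link, and it is $\theta_\om$ if they form an $\om$-link. Condition on the $\gamma_b$ for columns lying on no $\om$-link. Let $\Delta=\Delta_\om$, let $R$ be the set of rows lying on $\om$-links, and let $d_a\leq\Delta$ be the number of $\om$-links at $a\in R$. By (F5) and greedy colouring, $R$ splits into $\Delta^2$ sets, within each of which the $L_a^\theta$ are independent. H\"older's inequality and Lemma \ref{lem:h}(i) give
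\[
\E\big(F_\theta(\gamma)^{1/2}\big)\leq\prod_{a\in R}h_{\Delta^2,d_a}(\theta_\om)^{1/\Delta^2}
\leq\exp\Big(-\kappa\min\{\Delta^{-3},\langle\theta_\om\rangle^2\}\sum_{a\in R}d_a\Big).
\]
By (F5) we have $\sum d_a\gg\sigma_\om^2$, and either $\Delta=1$ or $\sigma_\om^2\Delta^{-3}\geq k^{1/3-o(1)}$. The result follows.
\end{proof}

We can now show that only a small box around the origin matters in \eqref{eq:inv}. Put $\Pi:=\prod_{\om\in I}\sigma_\om$.

\begin{lemma}\label{lem:tail}
\begin{enumerate}[\rm(i)]
\item $\int_{\mathbb T}\psi(\theta)^{1/4}\,d\theta\ll\Pi^{-1}$.
\item For each $\varepsilon>0$ there is a constant $\Lambda$ such that, for large $k$, we have $\psi(\theta)\leq\varepsilon$ whenever $\theta\in\mathbb T$ and $\max_\om\sigma_\om|\theta_\om|\geq\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=(\alpha,\beta)$, where $\alpha$ is indexed by the thick colours and $\beta$ by the thin colours.

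(i) For given $\alpha$, let $\beta^*$ maximise $\psi(\alpha,\cdot)$. By Lemmas \ref{lem:psi}(ii) and \ref{lem:decay}(ii), for each thin $\om$,
\[
\psi(\alpha,\beta)^2\leq\psi(\alpha,\beta)\psi(\alpha,\beta^*)\leq f_\om(\beta_\om-\beta_\om^*).
\]
Since $\sigma_\om\leq k$, any fixed positive power of $f_\om$ has integral $O(1/\sigma_\om)$ over a period. Hence, uniformly in $\alpha$,
\begin{equation}\label{eq:thinint}
\int\psi(\alpha,\beta)^{1/8}\,d\beta\leq\prod_{\om\text{ thin}}\int_0^1f_\om(x)^{1/(16|I|)}\,dx\ll\prod_{\om\text{ thin}}\sigma_\om^{-1}.
\end{equation}
Choose a fixed integer $J\geq3$ with $D_\om^{J/2}\geq k$ for all thick $\om$, and apply Lemma \ref{lem:decay}(i) with $j=8J|I|$. This bounds $\psi(\alpha,\beta)^{1/8}$ by the product of $h_{g,D}(\alpha_\om)^J$ over the thick colours, where $D$ depends on $\om$ and $g\geq D$. By Lemma \ref{lem:h}(ii), the factor for $\om$ has integral $O(1/\sigma_\om)$. Now write $\psi^{1/4}=\psi^{1/8}\psi^{1/8}$, use this bound on the first factor, and use \eqref{eq:thinint} on the second.

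(ii) Choose $j$ with $\exp(-\kappa j)\leq\varepsilon$. If $\sigma_\om|\alpha_\om|\geq1/\delta_j$ for some thick $\om$, then $\psi(\theta)\leq\varepsilon$ by Lemmas \ref{lem:decay}(i) and \ref{lem:h}(i). Suppose that there is no such $\om$. By \eqref{eq:poly} and (F2), we have $\sum_{a,b}(Q_{ab}^\om)^2\ll\sigma_\om^2$. So Jensen's inequality gives
\[
\psi(\alpha,0)\geq\exp\Big(-\frac{\pi^2}2\sum_a\E L_a^{(\alpha,0)}(\gamma)^2\Big)\geq\exp\big(-O(\delta_j^{-2})\big).
\]
On the other hand $\psi(\alpha,\beta)\psi(\alpha,0)\leq f_\om(\beta_\om)$ for each thin $\om$, by Lemmas \ref{lem:psi}(ii) and \ref{lem:decay}(ii). If $\Lambda>1/\delta_j$, then some thin $\om$ has $\sigma_\om|\beta_\om|\geq\Lambda$. So $\psi(\theta)\leq\varepsilon$ when $\Lambda$ and $k$ are large enough.
\end{proof}

\subsection{The Gaussian term}

We use the following case of the invariance principle \cite[Theorem 2.1]{MOO}. Let $P$ be a multilinear polynomial of degree at most $2$ whose non-constant coefficients have sum of squares $1$. Suppose that, for each variable, the coefficients of the monomials containing it have sum of squares at most $\zeta$. Then the distribution functions of $P$ at independent uniform signs and at independent standard normal variables differ everywhere by $O(\zeta^{1/16})$.

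\begin{proof}[Proof of Proposition $\ref{prop:main}$]
In each term of the sequence, take the good frame for which the probability \eqref{eq:inv} is least. Let $Y$ be the vector with coordinates $(X_\om-\tau_\om)/\sigma_\om$ for $\om\in I$, regarded as a function of $\eta$. By (F2) we may pass to a subsequence in which its mean and covariance matrix converge, to $\mathbf b$ and $\Sigma$ say.

We claim that $Y$ converges in distribution to the normal law with these parameters. Fix $u\in\mathbb R^I$. If $u^{\mathsf T}\Sigma u=0$, then $u\cdot Y$ converges to a constant. Otherwise, by \eqref{eq:poly}, (F3) and the invariance principle, we may replace the signs in $u\cdot Y$ by standard normal variables. After an orthogonal change of variables, the centred polynomial becomes $\sum_i\big(b_iG_i+\lambda_i(G_i^2-1)\big)$, where the $G_i$ are independent standard normal variables. Here $\max|\lambda_i|=o(1)$ by (F3), and $\sum_i(b_i^2+2\lambda_i^2)\to u^{\mathsf T}\Sigma u$. The characteristic function at $t$ is
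\[
\prod_j\frac{\exp\big(-i\lambda_jt-b_j^2t^2/(2-4i\lambda_jt)\big)}{\sqrt{1-2i\lambda_jt}}\longrightarrow\exp\big(-\tfrac12t^2u^{\mathsf T}\Sigma u\big),
\]
which proves the claim. Thus, for each $u$,
\[
\varphi\big((u_\om/\sigma_\om)_\om\big)\longrightarrow\Phi(u):=\exp\big(2\pi i\,u\cdot\mathbf b-2\pi^2u^{\mathsf T}\Sigma u\big).
\]
Every $\sigma_\om$ with $\om\in I$ tends to infinity. So Lemmas \ref{lem:psi}(i) and \ref{lem:tail}(ii) show that $\Phi(u)\to0$ as $|u|\to\infty$. Therefore $\Sigma$ is nonsingular.

Given $\varepsilon>0$, take $\Lambda\geq1/\varepsilon$ as in Lemma \ref{lem:tail}(ii). By bounded convergence, $\Pi$ times the integral of $\varphi$ over the box $\max\sigma_\om|\theta_\om|\leq\Lambda$ tends to the integral of $\Phi$ over $[-\Lambda,\Lambda]^I$. Outside this box $|\varphi|\leq\varepsilon^{1/4}\psi^{1/4}$. By Lemma \ref{lem:tail}(i), the rest of $\mathbb T$ contributes $O(\varepsilon^{1/4}\Pi^{-1})$, where the implied constant does not depend on $\varepsilon$. Letting $\varepsilon\to0$, we obtain
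\[
\Pi\cdot\Prob_\eta(X_\om=\tau_\om\text{ for all }\om\in I)\longrightarrow\int_{\mathbb R^I}\Phi(u)\,du.
\]
The limit is the density at $0$ of a nonsingular normal law, so it is positive. By our choice of frames, the probability \eqref{eq:inv} is $\gg\Pi^{-1}\geq k^{-|I|}$ for every good frame. Good frames have probability $\gg1$, and (F1) deals with the rare colours. This proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:which}}\label{sec:proofs}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Conditions (a) and (b) are necessary by Lemma \ref{lem:nec}. Suppose that the theorem is false for some $r$. Then for each $K=2,3,\dots$ there are a group $G$ of rank at most $r$ and an integer $k$, with $K\leq k\leq v/2$, such that (a) and (b) hold but there are fewer than $k^{-K}\binom vk$ base blocks of size $k$. We derive Hypothesis \ref{hyp} from this sequence.

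An invariant partition, regarded as an equivalence relation, is a union of orbits on $\PP\times\PP$. So there are at most $2^r$ invariant partitions. Pass to a subsequence in which their number is constant and, for each of them, the number of classes is constant or tends to infinity. Let $\C$ be the common refinement of those of the first kind. It is $G$-invariant and has a bounded number $d$ of classes, which we may take to be constant. By construction,
\begin{equation}\label{eq:max}
\parbox{0.85\textwidth}{for each constant $M$, in all late terms of the sequence, every $G$-invariant partition with at most $M$ classes is refined by $\C$ or equal to it.}
\end{equation}

Let $N$ be the kernel of the action of $G$ on $\C$. Its index is at most $d!$, so it has at most $r\cdot d!$ orbits on $\PP\times\PP$. Its orbits on $\PP$ form a $G$-invariant refinement of $\C$ with at most $d!$ classes. By \eqref{eq:max} they are the classes of $\C$, and (H1) holds.

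Suppose that some class has an $N$-invariant partition into $w\geq2$ parts. Adding the other classes gives an $N$-invariant partition of $\PP$, which has at most $d!$ images under $G$. Their common refinement is $G$-invariant, is strictly finer than $\C$, and has at most $(w+d)^{d!}$ classes. By \eqref{eq:max}, $w\to\infty$, and (H2) holds.

Once $K\geq d$, condition (b) provides a balanced $k$-array $(x_C)$ on $\C$. By \eqref{eq:inner} we have $|x_C-k/d|\leq\sqrt k$, so (H3) holds. We next check that
\begin{equation}\label{eq:sum}
\sum_{\om\subseteq O_i}\mu_\om=t_i\qquad\text{for each }i.
\end{equation}
If the pairs in $O_i$ join distinct classes, then they lie over a single $G$-orbit $\Omega$ of pairs of classes. They form the same proportion $|O_i|/(|\Omega|c^2)$ of the point-pairs over each member of $\Omega$, so \eqref{eq:sum} follows from \eqref{eq:balanced}. Otherwise they form a proportion $|O_i|/\big(d\binom c2\big)$ of the pairs inside each class, and \eqref{eq:sum} follows from \eqref{eq:inner}. Since $N$ is normal in $G$, the orbit $O_i$ splits into at most $d!$ colours of equal size. By (a), $t_i$ is a positive integer. Hence $\mu_\om=(1+o(1))|\om|k^2/v^2\gg t_i\geq1$ for each $\om\subseteq O_i$.

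Form a bipartite multigraph whose vertices are the orbits $O_i$ and the pairs of classes. Each colour $\om$ is an edge of weight $\mu_\om$, joining the orbit that contains it to the pair over which it lies. The total weight at each vertex is an integer, namely $t_i$, $x_Cx_{C'}$ or $\binom{x_C}2$. So if there are edges of non-integral weight, then they contain a cycle, of even length. Raise and lower the weights alternately around this cycle until one of them becomes an integer. Repeating this rounds each $\mu_\om$ up or down to an integer $\tau_\om$, and keeps all the vertex totals. Thus (H4) holds. Moreover, by \eqref{eq:ti} and \eqref{eq:sum}, any set with $X_\om=\tau_\om$ for all $\om$ is a base block for $G$.

By Proposition \ref{prop:main}, along a subsequence there are at least $k^{-O(1)}\prod_C\binom c{x_C}$ base blocks. Among all arrays with sum $k$, this product of binomial coefficients is largest when the entries differ by at most $1$, and then it is at least $(k+1)^{-d}\binom vk$. We can move from such an array to $(x_C)$ by $O(\sqrt k)$ transfers of one unit between classes, keeping all entries equal to $k/d+O(\sqrt k)$. Since $c\geq2k/d$, each transfer multiplies the product by $1+O(k^{-1/2})$. So there are at least $k^{-O(1)}\binom vk$ base blocks. As $K\to\infty$, this is a contradiction.
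\end{proof}

\begin{lemma}\label{lem:adm}
Let $G$ be transitive of degree $v\geq5$, and let $\nu=\nu(G)$. If $\nu\geq3$ or $v-1$ is not a prime power, then condition {\rm(a)} holds for some $k$ with $\min\{v/4,\sqrt{v-1}\}\leq k\leq v/2$. Otherwise it holds for no $k$ with $2\leq k\leq v-2$.
\end{lemma}

\begin{proof}
Put $u=(v-1)/\nu$. Let $u^*=u$ if $u$ is odd, and $u^*=2u$ if $u$ is even. Then (a) says that $u^*$ divides $k(k-1)$. If $u$ is even then $v$ is odd, so all the valencies $n_i$ are even, and $\nu$ is even. Hence $u^*$ divides $v-1$ in both cases.

If $u^*<v-1$, as happens when $\nu\geq3$, take $k$ to be the largest multiple of $u^*$ not exceeding $v/2$. Then $k\geq v/4$. If $v-1$ is not a prime power, the Chinese remainder theorem gives $k$ with $2\leq k\leq v-2$ such that $v-1$ divides $k(k-1)$. The same holds for $v-k$, so we may take $k\leq v/2$, and clearly $k\geq\sqrt{v-1}$.

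Finally, let $v-1$ be a prime power and let $\nu\leq2$. If $\nu=1$ then $u^*=v-1$. If $\nu=2$ then $v-1$ is a power of $2$, so $u$ is even and again $u^*=v-1$. So (a) forces $k\equiv0$ or $1\pmod{v-1}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:which}$]
Necessity follows from Lemmas \ref{lem:nec} and \ref{lem:adm}. For sufficiency, the value of $k$ given by Lemma \ref{lem:adm} is at least $\max\{K(r),3\}$ when $v$ is large, so Corollary \ref{cor:prim} applies.
\end{proof}

\section{Chain-imprimitive designs and other examples}\label{sec:ex}

\subsection{Chains of partitions}

\begin{proof}[Proof of Corollary $\ref{cor:chain}$]
The group $G=S_{e_1}\wr\dots\wr S_{e_s}$ has rank $s+1$, and $n_i=(e_i-1)e_1\cdots e_{i-1}$; see \cite[Section 2]{ADP}. A divisor of $e_i-1$ is coprime to $e_i$, so induction gives $\nu(G)=\gcd(e_1-1,\dots,e_s-1)$. The graph $(\PP,O_s)$ is complete multipartite with $e_s$ parts, and so is connected. Hence an invariant partition other than $\{\PP\}$ has no pair of $O_s$ inside a class, and it has at least $e_s>K$ classes. Now apply Corollary \ref{cor:prim}. For a uniform chain $\nu(G)=e-1$, so Lemma \ref{lem:adm} provides a suitable $k$ when $e$ is large.
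\end{proof}

The stabiliser of a grid with $s$ dimensions has rank $2^s$, and the generalised wreath product of symmetric groups over a poset with $s$ elements has rank at most $2^s$. So Theorem \ref{thm:main} applies equally to the partition structures of \cite{grids,posets}. It also applies to much smaller groups.

\begin{example}\label{ex:flags}
Let $s\geq2$, and let $G=\PSL(s+1,q)$ act on the complete flags of $\mathbb F_q^{s+1}$. Then $v=\prod_{i=1}^s(1+q+\dots+q^i)$. By the Bruhat decomposition, the rank is $(s+1)!$ and every nontrivial subdegree is a positive power of $q$. The flags that differ from a given flag only in their first term form a self-paired suborbit of size $q$. Hence $\nu(G)=q$.

The overgroups of a Borel subgroup are parabolic, so each invariant partition is obtained by forgetting some of the terms of a flag. Apart from $\{\PP\}$, each has more than $q$ classes. Let $K=K((s+1)!)$ and $q\geq K$. By Corollary \ref{cor:prim}, for $K\leq k\leq v/2$ there is a $G$-block-transitive $2$-design with block size $k$ if and only if $(v-1)/q$ divides $\binom k2$. By Lemma \ref{lem:adm}, such $k$ exist for all large $q$.

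Forgetting the terms one at a time shows that $G$ is $s$-chain-imprimitive. So for every $s$ we obtain infinitely many $s$-chain-imprimitive $2$-designs with a simple block-transitive group. Each has at most $|G|<v^3$ blocks.
\end{example}

\subsection{The hypotheses of Theorem \ref{thm:main}}

\begin{example}\label{ex:b}
Let $k\geq6$ with $k\equiv2$ or $3\pmod4$. Put $v=\binom k2+1$, which is even, and let $G=S_{v/2}\wr S_2$. This group has rank $3$, and condition (a) holds. By \eqref{eq:inner}, a balanced $k$-array $(x_1,x_2)$ on the partition with two classes satisfies
\[
(x_1-x_2)^2=\frac{k(v-k)}{v-1}=k-2.
\]
So there is no design unless $k-2$ is a square. Thus condition (b) cannot be omitted, however large $k$ is.
\end{example}

\begin{example}\label{ex:rank}
Given any $K$, choose $n\geq K$ with $n\equiv6\pmod8$ such that every prime up to $K$ divides $n$. Let $G$ be the regular cyclic group of degree $v=n^2+n+1$, and let $k=n+1$. Then $\nu(G)=2$ and $v-1=k(k-1)$, so (a) holds. No prime up to $K$ divides $v$, so (b) holds. A $G$-block-transitive design would have at most $v$ blocks, and hence $\lambda=1$. It would be a projective plane of order $n$. This is impossible by the Bruck--Ryser theorem \cite{BR}, because $n\equiv2\pmod 4$ and $n$ is not a sum of two squares. Thus $K$ cannot be chosen independently of the rank.
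\end{example}

\end{document}
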